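\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\TF}{\mathscr{TF}}
\newcommand{\TC}{\mathscr{TC}}
\newcommand{\TD}{\mathscr{TD}}
\newcommand{\ord}{\mathfrak{o}}
\newcommand{\bt}{{\bar t}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Global obstructions: a short proof]
{Global obstructions to the cohomological equation for locally
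Hamiltonian flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Kim determined the H\"older regularity of solutions of
$Xu=f$ on a minimal component of a locally Hamiltonian flow satisfying their
Full Filtration Diophantine Condition. The answer involves two local families
of invariant distributions and a global one. We give a short construction of
the global family and short proofs of the theorem, of its converse and of the
accompanying spectral decomposition. As in the original proof, the analysis
near the saddles is quoted from their earlier paper on local obstructions. The
dynamical part is proved from the beginning. It rests on one estimate, used
twice: the Birkhoff sum along a Rokhlin tower is close to a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected oriented surface $M$ with a smooth area form
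$\omega$, and a smooth vector field $X$ whose flow $\psi_\R$ preserves
$\omega$. Such a flow is \emph{locally Hamiltonian}: in a small chart where
$\omega=V\,dx\wedge dy$, one has $X=V^{-1}(\partial_yH,-\partial_xH)$ for a
smooth function $H$. We keep the standing assumptions of \cite{FK1,FK2}. The
fixed points are isolated, each saddle connection is a loop, and each saddle
$\sigma$ is \emph{perfect}, which means that $H=\Im(x+iy)^{m_\sigma}$ in a
suitable chart, for some $m_\sigma\geq2$. Fix a minimal component
$M'\subset M$, and let $M'_e$ be the end compactification of $M'$ with its
saddles removed. Our subject is the regularity on $M'_e$ of solutions of the
cohomological equation $Xu=f$.

For flows minimal on all of $M$ and observables in weighted Sobolev spaces,
the equation was solved by Forni \cite{Fo1,Fo2}, who found that the
obstructions are invariant distributions. Marmi, Moussa and Yoccoz \cite{MMY}
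treated the analogous equation for interval exchange transformations (IETs) by
renormalization, and Marmi and Yoccoz \cite{MY} obtained H\"older solutions;
see also \cite{FMM}. Fr\k{a}czek and Kim allowed saddle loops and arbitrary
smooth observables, and found the optimal H\"older exponent. Their paper
\cite{FK1} is a local study of the saddles, which reduces the problem to an
equation over an IET. The sequel \cite{FK2} solves that equation. The purpose
of this article is to replace the argument of \cite{FK2} by a simpler one.

\subsection{Invariant distributions and the main results}
Let $\sigma$ range over the saddles in $M'$ and let $k\geq0$. The local
distributions $\mathfrak d^k_{\sigma,j}$ and $\mathfrak C^k_{\sigma,l}$ of
\cite[\S1.4]{FK1} send $f$ to explicit linear combinations of the $k$-th
partial derivatives of $fV$ at $\sigma$. Their coefficients play no role here.
The first family is indexed by the set $\TD$ of triples $(\sigma,k,j)$ with
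$0\leq j\leq\min\{k,m_\sigma-2\}$ and $j\not\equiv k+1\pmod{m_\sigma}$. The
second is indexed by the set $\TC$ of triples $(\sigma,k,l)$ for which the
$l$-th of the $2m_\sigma$ angular sectors at $\sigma$ lies in $M'$. Put
\[
\widehat\ord(\sigma,k)=k-(m_\sigma-2),\qquad
\ord(\sigma,k)=\frac{k-(m_\sigma-2)}{m_\sigma}.
\]
With $m=\max_\sigma m_\sigma$ and $r\geq-\frac{m-2}{m}$, let%
\footnote{This is the definition in \cite{FK1}. It agrees with the one in
\cite{FK2} except when $m\geq3$ and $r\leq-\frac{m-3}{m}$, where it is larger
by one. Such $r$ are not positive, so they do not occur in
Theorems~\ref{thm:main1} and~\ref{thm:main2}.}
\[
k_r=\begin{cases}
\lceil mr+m-1\rceil&\text{if }r\leq-\frac{m-3}{m},\\
\lceil mr+m-2\rceil&\text{otherwise.}
\end{cases}
\]

Let $g$ be the genus of $M'$ and $\gamma$ the number of its saddles. The Full
Filtration Diophantine Condition (FFDC) of \cite{FK2}, discussed in
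Section~\ref{sec:DC}, comes with Lyapunov exponents
$\lambda_1>\dots>\lambda_g>0$. Let $\Lambda$ consist of the symbols $(\pm,i)$,
$1\leq i\leq g$, and $(0,j)$, $1\leq j<\gamma$, and set
\[
\theta_{(\pm,i)}=\pm\lambda_i/\lambda_1,\qquad\theta_{(0,j)}=0.
\]
Let $\TF^*=\Z_{\geq0}\times\Lambda$. An index $\bt=(l,\nu)\in\TF^*$ has
\emph{degree} $l$ and \emph{order} $\ord(\bt)=l-\theta_\nu$. The indices with
$\nu\neq(-,1)$ form the subset $\TF$. In Section~\ref{sec:F} we construct the
global functionals $\mathfrak F_\bt$, $\bt\in\TF^*$, which are bounded on
$C^{k_r}(M)$ whenever $r>\ord(\bt)$. Remark~\ref{rem:same} checks that they
are those of \cite{FK2}. The following are Theorems~1.1 and~1.2 of that paper.

\begin{theorem}\label{thm:main1}
Assume that $\psi_\R$ satisfies the FFDC on $M'$. Let $r>0$ differ from all
the numbers $\ord(\sigma,k)$ and $\ord(\bt)$, $\bt\in\TF$. Let
$f\in C^{k_r}(M)$ satisfy
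\begin{itemize}
\item[(i)] $\mathfrak d^k_{\sigma,j}(f)=0$ whenever $(\sigma,k,j)\in\TD$ and
$\widehat\ord(\sigma,k)<r$;
\item[(ii)] $\mathfrak C^k_{\sigma,l}(f)=0$ whenever $(\sigma,k,l)\in\TC$ and
$\ord(\sigma,k)<r$;
\item[(iii)] $\mathfrak F_\bt(f)=0$ whenever $\bt\in\TF$ and $\ord(\bt)<r$.
\end{itemize}
Then $Xu=f$ has a solution $u\in C^r(M'_e)$ with
$\|u\|_{C^r(M'_e)}\leq C_r\|f\|_{C^{k_r}(M)}$, where $C_r$ does not depend
on $f$.
\end{theorem}

\begin{theorem}[optimal regularity]\label{thm:main2}
Assume that $\psi_\R$ satisfies the FFDC on $M'$. Let $r>0$ and
$f\in C^{k_r}(M)$. If $Xu=f$ has a solution in $C^r(M'_e)$, then
{\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\end{theorem}

\subsection{Cohomological equations over IETs and a spectral result}
As in \cite{FK1,FK2}, take a transversal $I\subset M'$ whose ends are first
intersections with separatrices other than loops. In the standard coordinate
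the first return map $T$ is an IET of $d=2g+\gamma-1$ intervals. The FFDC for
the flow means that $T$ satisfies the FFDC for some such $I$, which we fix. If
$\tau$ is the return time and $Xu=f$, then $v=u|_I$ solves
\[
v\circ T-v=\varphi_f,\qquad\text{where }\
\varphi_f(x)=\int_0^{\tau(x)}f(\psi_tx)\,dt.
\]
We induce $T$ on intervals $I^{(k)}$ of length comparable to $e^{-k}$. Write
$S(k)\varphi$ for the Birkhoff sum of $\varphi$ up to the first return to
$I^{(k)}$, and $\|\cdot\|_k$ for the mean of the absolute value over
$I^{(k)}$.

Two triples $(\sigma,k,l),(\sigma,k,l')\in\TC$ are equivalent if a chain of
saddle loops joins their sectors. For a class $c\in\TC/{\sim}$, let
$\mathfrak C_c$ be the sum of the $\mathfrak C^k_{\sigma,l}$ over the class,
and let $\ord(c)=\ord(\sigma,k)$. Our method also gives the spectral theorem
\cite[Theorem~1.3]{FK2}; see Remark~\ref{rem:time} for the normalization of
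time.

\begin{theorem}[spectral theorem]\label{thm:spect}
Assume that $\psi_\R$ satisfies the FFDC on $M'$. There are piecewise
polynomials $h_\bt$, $\bt\in\TF^*$, and functions $\xi_c$, $c\in\TC/{\sim}$,
such that for all $r>-\frac{m-2}{m}$ and $f\in C^{k_r}(M)$,
\begin{equation}\label{eq:spect}
\varphi_f=\sum_{\ord(\bt)<r}\mathfrak F_\bt(f)h_\bt
+\sum_{\ord(c)<r}\mathfrak C_c(f)\xi_c+\mathfrak R_r(f),
\end{equation}
where
\begin{gather*}
\lim_{k\to\infty}\tfrac1k\log\|S(k)h_\bt\|_k=-\ord(\bt),\qquad
\lim_{k\to\infty}\tfrac1k\log\|S(k)\xi_c\|_k=-\ord(c),\\
\limsup_{k\to\infty}\tfrac1k\log\|S(k)\mathfrak R_r(f)\|_k\leq-r.
\end{gather*}
The first relation also holds for the supremum norm. So does the second if
$\ord(c)>0$, and the third if $r>0$.
\end{theorem}

\subsection{Global distributions via polynomial approximation}
The proof in \cite{FK2} treats the derivatives of $\varphi_f$ one at a time.
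It starts from the correction operator of \cite{FK0} (see also \cite{FU}) and
builds three further kinds of correction operators, controlled by Diophantine
series. It then obtains a continuous solution from the Gottschalk--Hedlund
theorem, a H\"older solution from the space decomposition of \cite{MY}, and
higher regularity by induction.

We use instead the following elementary fact (Lemma~\ref{lem:tower}). If
$\varphi$ has singularities no worse than $x^s$, then its Birkhoff sum along
\emph{any} Rokhlin tower with base $J$ is within $|J|^s$ of a polynomial, up
to a logarithmic factor. This is applied twice.
\begin{itemize}
\item It shows that $S(k)\varphi$ is close to a pseudo-orbit of a
finite-dimensional cocycle. Shadowing gives a piecewise polynomial $h$ such
that $S(k)(\varphi-h)$ decays at the rate $e^{-sk}$. The coordinates of $h$
are the global distributions.
\item After the correction, a telescoping series gives a bounded solution
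which vanishes to order almost $s$ at the origin. Each short interval is
joined to a neighbourhood of the origin by a single tower
(Lemma~\ref{lem:move}). So the solution is close to a polynomial on every
interval, and is therefore of class $C^r$ for all $r<s$.
\end{itemize}
The Rokhlin tower condition in the FFDC, its conditions on complementary
filtrations and angles, and the geometric type of the singularities are not
needed.

Several ingredients are borrowed. Correcting a function so that its special
Birkhoff sums decay is the idea of \cite{MMY}, and piecewise polynomial
corrections appear in \cite{MMY,FMM,FK2}. Lemma~\ref{lem:shadow} is the
classical Lyapunov--Perron argument, versions of which underlie all these
corrections; compare also the shadowing in \cite{GU}. The telescoping series
is a form of the orbit decomposition of \cite{Zo,MMY}. Oscillations on a floor
and on the base of a tower are compared in \cite{MY,FK2}.
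Lemma~\ref{lem:camp} is a weak form of Campanato's theorem \cite{Ca}, known in
dynamics through Journ\'e's lemma \cite{Jo}. The passage from the IET to the
flow in Section~\ref{sec:last} follows \cite{FK2}.

\subsection{Structure of the paper}
Sections~\ref{sec:IET} and~\ref{sec:DC} fix the notation and extract two
estimates from the FFDC. Section~\ref{sec:corr} contains the tower estimate
and the correction. The spectral decomposition over the IET is derived in
Section~\ref{sec:spec}, and the equation over the IET is solved in
Section~\ref{sec:solve}. Section~\ref{sec:last} returns to the flow. Apart
from basic facts on Rauzy--Veech induction, the only results used without
proof are the local ones from \cite{FK1}, stated in Theorem~\ref{thm:local}.

\section{Interval exchange transformations}\label{sec:IET}

Until Section~\ref{sec:last} we rescale so that $I=[0,1)$, which only affects
constants. Subintervals of $I$ are closed on the left and open on the right.
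The bijection $T:I\to I$ translates each of the $d$ intervals
$I_\alpha=[l_\alpha,r_\alpha)$, $\alpha\in\cA$. It is assumed to be
irreducible and to satisfy \emph{Keane's condition}:
$T^Nl_\alpha\neq l_\beta$ whenever $N\geq1$ and $l_\beta\neq0$. We write
$\varphi^{(N)}=\sum_{0\leq i<N}\varphi\circ T^i$. Vectors carry the maximum
norm and matrices the associated operator norm.

\subsection{Rauzy--Veech induction and its acceleration}
We recall some standard facts; see \cite{MMY,Vi}. The induction produces
intervals $I=I^{[0]}\supset I^{[1]}\supset\cdots$ with left endpoint $0$, such
that $|I^{[j]}|\to0$ and $|I^{[j+1]}|\geq|I^{[j]}|/2$. The first return map to
$I^{[j]}$ exchanges intervals $I^{[j]}_\alpha$, $\alpha\in\cA$, whose lengths
do not increase with $j$. For $i\leq j$, let $B_{\alpha\beta}(i,j)$ count the
visits of $I^{[j]}_\alpha$ to $I^{[i]}_\beta$ before its return to $I^{[j]}$.
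The matrices $B(i,j)$ form the Kontsevich--Zorich cocycle. They have
determinant one, their entries do not decrease with $j$, and
$B(0,j)=B(i,j)B(0,i)$. Their row sums are return times, so
\begin{equation}\label{eq:kac}
\|B(i,j)\|\min_\alpha|I^{[j]}_\alpha|\leq|I^{[i]}|\leq\|B(i,j)\|\,|I^{[j]}|.
\end{equation}

Let $j_k$ be the first $j$ with $|I^{[j]}|\leq e^{-k}$. Denote by $I^{(k)}$,
$I^{(k)}_\alpha$ and $T^{(k)}$ the intervals and the return map at step $j_k$,
and put
\[
Q(k)=B(0,j_k),\qquad Z(k+1)=B(j_k,j_{k+1}),\qquad
\delta_k=\min_\alpha|I^{(k)}_\alpha|.
\]
By construction, $e^{-k}/2<|I^{(k)}|\leq e^{-k}$.

\subsection{Rokhlin towers}
A \emph{tower} is a pair $(J,N)$ of an interval and an integer $N\geq0$ such
that the sets $T^iJ$, $0\leq i<N$, are pairwise disjoint and each lies in one
of the $I_\alpha$. Then $T^i$ is a translation on $J$ for $0\leq i\leq N$.

If $Q_\alpha(k)$ is the return time of $I^{(k)}_\alpha$ to $I^{(k)}$, then
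$(I^{(k)}_\alpha,Q_\alpha(k))$ is a tower. The intervals $T^iI^{(k)}_\alpha$,
$\alpha\in\cA$, $0\leq i<Q_\alpha(k)$, partition $I$. We call them the
\emph{$k$-floors}. Since top floors are mapped into $I^{(k)}$, we have:
\begin{itemize}
\item[(F)] if $Tx\notin I^{(k)}$, then $T$ translates the $k$-floor of $x$
onto the $k$-floor of $Tx$, which is the next floor of the same tower.
\end{itemize}

\section{Diophantine conditions}\label{sec:DC}

For non-negative sequences we write $a_k\preceq b_k$ if for every $\vep>0$
there is $C_\vep$ such that $a_k\leq C_\vep e^{\vep k}b_k$ for all $k\geq0$.

\subsection{What is needed from the FFDC}
We recall only the part of \cite[\S3.2]{FK2} that we use. If $T$ satisfies the
FFDC, then it satisfies Keane's condition, and any basis
$(b_\nu)_{\nu\in\Lambda}$ of $\R^\cA$ adapted to its Oseledets filtration has
the following property. For each $\eta>0$ there are a constant $C$, times
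$0=q_0<q_1<\cdots$ and numbers $R_i$ with $\lim R_i/i\in(1,1+\eta)$, such that
\begin{gather}
\|B(0,q_i)b_\nu\|\leq Ce^{(\lambda_1\theta_\nu+\eta)R_i},\qquad
\|B(q_i,q_{i+1})\|\leq Ce^{\eta i},\label{eq:ffdc1}\\
C^{-1}e^{\lambda_1i}\leq\|B(0,q_i)\|\leq Ce^{\lambda_1(1+\eta)i},\qquad
|I^{[q_i]}|\leq C\min_\alpha|I^{[q_i]}_\alpha|.\label{eq:ffdc2}
\end{gather}

\begin{lemma}\label{lem:D}
The FFDC implies
\begin{equation}\label{eq:D}\tag{D}
\delta_k^{-1}\preceq e^k\qquad\text{and}\qquad
\|Q(k)b_\nu\|\preceq e^{\theta_\nu k}\quad\text{for all }\nu\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. Given $k$, choose $i$ with $q_i\leq j_k<q_{i+1}$. Apply
\eqref{eq:kac} and \eqref{eq:ffdc2} at the times $q_i$ and $q_{i+1}$. As
lengths are monotone,
\[
C_1^{-1}e^{-\lambda_1(1+\eta)i}\leq\delta_k\leq|I^{(k)}|
\leq C_1e^{-\lambda_1i}.
\]
Hence, for large $k$, the numbers $\lambda_1i$, $\lambda_1R_i$ and
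$\log\delta_k^{-1}$ are all $(1+O(\eta))k$. By \eqref{eq:ffdc1},
\[
\|Q(k)b_\nu\|\leq\|B(q_i,q_{i+1})\|\,\|B(0,q_i)b_\nu\|
\leq C_2e^{(\theta_\nu+O(\eta))k}.
\]
The constants in $O(\eta)$ depend only on $\lambda_1$, and $\eta$ is
arbitrary.
\end{proof}

From now on we assume only Keane's condition and \eqref{eq:D}. By
\eqref{eq:kac}, $\|Z(k+1)\|\leq|I^{(k)}|/\delta_{k+1}\preceq1$.

\subsection{Shadowing}
Let $(b^*_\nu)$ be the basis dual to $(b_\nu)$. The determinant of the basis
$(Q(k)b_\nu)$ does not depend on $k$, and $\sum_\nu\theta_\nu=0$. So Cramer's
rule gives, uniformly in $y\in\C^\cA$,
\begin{equation}\label{eq:dual}
|b^*_\nu(Q(k)^{-1}y)|\leq C\|y\|\prod_{\mu\neq\nu}\|Q(k)b_\mu\|
\preceq e^{-\theta_\nu k}\|y\|.
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $\beta\in\R$ and let $y_k\in\C^\cA$ satisfy
$\|y_{k+1}-Z(k+1)y_k\|\preceq e^{\beta k}$. Then
$\|y_k-Q(k)\chi\|\preceq e^{\beta k}$ for some $\chi\in\C^\cA$.
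\end{lemma}

\begin{proof}
Put $c_{\nu,k}=b^*_\nu(Q(k)^{-1}y_k)$. By \eqref{eq:dual},
$|c_{\nu,k+1}-c_{\nu,k}|\preceq e^{(\beta-\theta_\nu)k}$. Let
$c_\nu=\lim_kc_{\nu,k}$ if $\theta_\nu>\beta$, and $c_\nu=c_{\nu,0}$
otherwise. In both cases, summing a geometric series gives
$|c_{\nu,k}-c_\nu|\preceq e^{(\beta-\theta_\nu)k}$. For
$\chi=\sum_\nu c_\nu b_\nu$ we have
$y_k-Q(k)\chi=\sum_\nu(c_{\nu,k}-c_\nu)Q(k)b_\nu$, and \eqref{eq:D} applies.
\end{proof}

\section{Correction by piecewise polynomials}\label{sec:corr}

\subsection{The spaces $\cB^s$ and the tower estimate}
Let $\Sigma$ be the set of endpoints of the $I_\alpha$. For $s>-1$ put
$n=\lceil s\rceil\geq0$ and $a=n-s\in[0,1)$. Let $\cB^s$ be the space of
complex functions of class $C^{n+1}$ on $I\setminus\Sigma$ for which
\[
[\varphi]_s=\sup_{x\in I\setminus\Sigma}
|D^{n+1}\varphi(x)|\dist(x,\Sigma)^{1+a}<\infty.
\]
The functions $\varphi,\dots,D^n\varphi$ are then integrable, and we set
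$\|\varphi\|_{\cB^s}=\|\varphi\|_{L^1}+[\varphi]_s$. If $s>0$, then $\varphi$
has one-sided limits, and we take it to be right-continuous. The space
$C^{n+\mathrm P_a}$ of \cite{FK1,FK2} is continuously included in $\cB^s$.

\smallskip
\noindent\emph{Uniformity of constants.} In each estimate of this section, as
in Lemma~\ref{lem:shadow}, the constants of the conclusion depend on the data
only through the constants of the hypothesis and, where relevant, a bound for
$\|\varphi\|_{\cB^s}$. This is how the norm estimates will be obtained.

\begin{lemma}\label{lem:tower}
Let $\varphi\in\cB^s$ and let $(J,N)$ be a tower. Let $P$ be the Taylor
polynomial of degree $n$ of $\varphi^{(N)}$ at the midpoint of $J$, and put
$E=\varphi^{(N)}-P$. Then, with $C=2d/(1-a)$,
\[
\frac1{|J|}\int_J|D^lE|\leq C[\varphi]_s\,|J|^{s-l}\log\frac e{|J|}
\qquad\text{for }0\leq l\leq n.
\]
If $s>0$, the bound for $l=0$ also holds for $\sup_J|E|$.
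\end{lemma}

\begin{proof}
As $D^nE$ vanishes at the midpoint, Fubini's theorem gives
\begin{align*}
\int_J|D^nE|&\leq\int_J|D^{n+1}\varphi^{(N)}(x)|\dist(x,\partial J)\,dx\\
&\leq\sum_{0\leq i<N}\int_{T^iJ}|D^{n+1}\varphi(x)|
\dist(x,\partial(T^iJ))\,dx.
\end{align*}
The last distance is at most $\min\{|J|,\dist(x,\Sigma)\}$, and the intervals
$T^iJ$ are disjoint. So the sum is at most
\[
2d[\varphi]_s\int_0^1\frac{\min\{|J|,x\}}{x^{1+a}}\,dx
\leq2d[\varphi]_s\,|J|^{1-a}\Big(\frac1{1-a}+\log\frac1{|J|}\Big).
\]
This is the case $l=n$. The other claims follow because
$\sup_J|D^lE|\leq\int_J|D^{l+1}E|$ for $l<n$.
\end{proof}

\subsection{Special Birkhoff sums}
Define $S(k)\varphi=\varphi^{(Q_\alpha(k))}$ on $I^{(k)}_\alpha$. Likewise,
$S(k,k+1)$ sums a function on $I^{(k)}$ along $T^{(k)}$-orbits up to the first
return to $I^{(k+1)}$. These operators commute with $D$, and
\[
S(k+1)=S(k,k+1)S(k),\qquad S(k)(v\circ T-v)=v\circ T^{(k)}-v.
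\]
Recall that $\|\phi\|_k=|I^{(k)}|^{-1}\int_{I^{(k)}}|\phi|$, and let $\dist_k$
be the associated distance. Since $S(k,k+1)$ does not increase $L^1$ norms,
\begin{equation}\label{eq:step}
\|S(k,k+1)\phi\|_{k+1}\leq2e\|\phi\|_k.
\end{equation}
For $s\in\R$, the functions that decay at rate $s$ form the linear space
\[
\cD^s=\{\varphi\in L^1(I):\|S(k)\varphi\|_k\preceq e^{-sk}\}.
\]

Let $\Gamma^{(k)}_n$ be the space of functions on $I^{(k)}$ that are
polynomials of degree at most $n$ on each $I^{(k)}_\alpha$. Put
$\Gamma^{(k)}_{-1}=\{0\}$ and $\Gamma_n=\Gamma^{(0)}_n$. The operator
$S(k,k+1)$ maps $\Gamma^{(k)}_n$ to $\Gamma^{(k+1)}_n$, and on
$\Gamma^{(k)}_0=\C^\cA$ it acts as $Z(k+1)$. Uniformly in
$p\in\Gamma^{(k)}_n$, for $0\leq l\leq n$,
\begin{gather}
\|D^lp\|_{\sup}\leq C_n\delta_k^{-l-1}\|p\|_{L^1}\preceq e^{lk}\|p\|_k,
\label{eq:markov}\\
\dist_k(p,\Gamma^{(k)}_{n-1})\leq e^{-nk}\|D^np\|_{\sup}.\label{eq:taylor}
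\end{gather}
Indeed, \eqref{eq:markov} is the equivalence of norms on polynomials of degree
at most $n$, rescaled to $I^{(k)}_\alpha$, and \eqref{eq:taylor} is Taylor's
formula.

\begin{corollary}\label{cor:approx}
If $\varphi\in\cB^s$, then
$\dist_k(S(k)\varphi,\Gamma^{(k)}_n)\preceq e^{-sk}$. If moreover
$\varphi\in\cD^s$, then $\|S(k)D^l\varphi\|_k\preceq e^{(l-s)k}$ for
$0\leq l\leq n$, and $\|S(k)\varphi\|_{\sup}\preceq e^{-sk}$ when $s>0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:tower} to the towers $(I^{(k)}_\alpha,Q_\alpha(k))$. By
\eqref{eq:D}, this gives $p_k\in\Gamma^{(k)}_n$ with
$\|D^l(S(k)\varphi-p_k)\|_k\preceq e^{(l-s)k}$, and with
$\|S(k)\varphi-p_k\|_{\sup}\preceq e^{-sk}$ when $s>0$. If $\varphi\in\cD^s$,
then $\|p_k\|_k\preceq e^{-sk}$, and \eqref{eq:markov} gives the remaining
bounds.
\end{proof}

\subsection{The correction}

\begin{proposition}\label{prop:corr}
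Let $n\geq-1$ be any integer and $s$ any real number. If $\varphi\in L^1(I)$
satisfies $\dist_k(S(k)\varphi,\Gamma^{(k)}_n)\preceq e^{-sk}$, then
$\varphi-h\in\cD^s$ for some $h\in\Gamma_n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=-1$ being the definition of $\cD^s$. Let
$n\geq0$ and choose $p_k\in\Gamma^{(k)}_n$ with
$\|S(k)\varphi-p_k\|_k\preceq e^{-sk}$. By \eqref{eq:step},
\[
\|p_{k+1}-S(k,k+1)p_k\|_{k+1}\preceq e^{-sk}.
\]
In view of \eqref{eq:markov}, the vectors $y_k=D^np_k$ satisfy the hypothesis
of Lemma~\ref{lem:shadow} with $\beta=n-s$. Take $\chi$ from that lemma, and
$h'\in\Gamma_n$ with $D^nh'=\chi$. Then
\[
\|D^n(p_k-S(k)h')\|_{\sup}=\|y_k-Q(k)\chi\|\preceq e^{(n-s)k}.
\]
By \eqref{eq:taylor},
$\dist_k(S(k)(\varphi-h'),\Gamma^{(k)}_{n-1})\preceq e^{-sk}$, so the
induction hypothesis applies to $\varphi-h'$.
\end{proof}

\section{Spectrum of the functional KZ-cocycle}\label{sec:spec}

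\subsection{Lyapunov exponents for piecewise polynomials}
Let $\bt=(l,\nu)\in\TF^*$ and take $p\in\Gamma_l$ with $D^lp=b_\nu$. By
\eqref{eq:taylor} and \eqref{eq:D},
\[
\dist_k(S(k)p,\Gamma^{(k)}_{l-1})\leq e^{-lk}\|Q(k)b_\nu\|
\preceq e^{-\ord(\bt)k}.
\]
Proposition~\ref{prop:corr} corrects $p$ by an element of $\Gamma_{l-1}$ and
yields a function
\begin{equation}\label{eq:ht}
h_\bt\in\Gamma_l\cap\cD^{\ord(\bt)}\quad\text{with}\quad D^lh_\bt=b_\nu.
\end{equation}
Fix \emph{any} family satisfying \eqref{eq:ht}. Its members of degree at most
$n$ form a basis of $\Gamma_n$.

\begin{lemma}\label{lem:basis}
{\rm(a)} A finite sum $h=\sum a_\bt h_\bt$ lies in $\cD^s$ if and only if
$a_\bt=0$ whenever $\ord(\bt)<s$.

{\rm(b)} The functions $h_\bt$, $\bt\in\TF^*\setminus\TF$, span the space of
coboundaries $P\circ T-P$ of polynomials $P$.
\end{lemma}

\begin{proof}
(a) Terms of order at least $s$ lie in $\cD^s$, so we may assume that $h$ has
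none. Suppose that $h\neq0$, and choose $\bt=(l,\nu)$ of maximal degree with
$a_\bt\neq0$. By \eqref{eq:dual} and \eqref{eq:markov},
\begin{equation}\label{eq:lower}
|a_\bt|=|b^*_\nu(Q(k)^{-1}D^lS(k)h)|\preceq e^{\ord(\bt)k}\|S(k)h\|_k.
\end{equation}
Since $\ord(\bt)<s$, this shows that $h\notin\cD^s$.

(b) Let $P(x)=x^{l+1}$. Then $P\circ T-P$ is a non-zero element of $\Gamma_l$.
It lies in $\cD^{l+1}$, because $|P|\leq e^{-(l+1)k}$ on $I^{(k)}$. The only
index of degree at most $l$ and order at least $l+1$ is $(l,(-,1))$. By (a),
$P\circ T-P$ is a non-zero multiple of $h_{(l,(-,1))}$.
\end{proof}

\subsection{Invariant distributions on $\cB^s$}

\begin{theorem}\label{thm:decomp}
Let $s>-1$. Every $\varphi\in\cB^s$ can be written in exactly one way as
\[
\varphi=\sum_{\bt\in\TF^*,\ \ord(\bt)<s}\mathfrak f_\bt(\varphi)h_\bt
+\mathfrak r_s(\varphi)\quad\text{with}\quad\mathfrak r_s(\varphi)\in\cD^s.
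\]
The maps $\mathfrak f_\bt:\cB^s\to\C$ and $\mathfrak r_s:\cB^s\to\cB^s$ are
linear and bounded, and
$\|S(k)\mathfrak r_s(\varphi)\|_k\preceq e^{-sk}\|\varphi\|_{\cB^s}$ uniformly
in $\varphi$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:approx} and Proposition~\ref{prop:corr} give
$h\in\Gamma_{\lceil s\rceil}$ with $\varphi-h\in\cD^s$. Expand $h$ in the
basis $(h_\bt)$ and move the terms of order at least $s$ into the remainder.
Uniqueness, and hence linearity, follows from Lemma~\ref{lem:basis}(a). On the
unit ball of $\cB^s$ the estimate $\|S(k)(\varphi-h)\|_k\preceq e^{-sk}$ is
uniform. Its case $k=0$ bounds $\|h\|_{L^1}$, and therefore all coordinates of
$h$. This proves the remaining claims.
\end{proof}

By uniqueness, $\mathfrak f_\bt(\varphi)$ does not depend on the choice of
$s>\ord(\bt)$ with $\varphi\in\cB^s$.

\section{Solving cohomological equations on IET}\label{sec:solve}

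\subsection{Short intervals}
The first lemma is a combinatorial form of the familiar rule by which Veech's
zippered rectangles \cite{Ve} are glued.

\begin{lemma}\label{lem:move}
Let $J\subset I$ be an interval with $|J|\leq\delta_k$. There are an interval
$J'$ meeting $I^{(k)}$ and $N\geq0$ such that either $(J,N)$ is a tower and
$T^NJ=J'$, or $(J',N)$ is a tower and $T^NJ'=J$.
\end{lemma}

\begin{proof}
Let $p\geq0$ be the first time at which $T^pJ$ meets $I^{(k)}$ or is not
contained in a single $I_\beta$. Let $q\geq0$ be the first time at which
$T^{-q}J$ meets $I^{(k)}$ or is not contained in a single $TI_\alpha$. Both
are finite, since every orbit visits $I^{(k)}$ in both directions of time. The
maps $T^i$, $-q\leq i\leq p$, are translations on $J$.

By (F), if $Tx,\dots,T^{N-1}x\notin I^{(k)}$, then $x,\dots,T^{N-1}x$ occupy
the same position in distinct floors of one tower, so they are at least
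$\delta_k$ apart. It follows that $(J,p)$ and $(T^{-q}J,q)$ are towers. We are
done if $T^pJ$ or $T^{-q}J$ meets $I^{(k)}$.

Otherwise no $T^iJ$ with $-q\leq i\leq p$ meets $I^{(k)}$. Moreover, the
interior of $T^pJ$ contains some $l_\beta\neq0$, and the interior of $T^{-q}J$
contains some $Tl_\alpha$. Both $l_\alpha$ and $l_\beta$ are left endpoints of
$k$-floors. By (F), so are $T^{q+1}l_\alpha$ and $T^{-p}l_\beta$. These two
points lie in $J$, so they are less than $\delta_k$ apart and must coincide.
Thus $T^{p+q+1}l_\alpha=l_\beta$, contrary to Keane's condition.
\end{proof}

We write $C^r(I)$ for $C^r([0,1])$. The next lemma is classical \cite{Ca}; we
include a proof.

\begin{lemma}\label{lem:camp}
Let $0<r<\rho$ and $n\geq0$. Suppose that $v:I\to\C$ satisfies $|v|\leq A$,
and that for each interval $J\subset I$ there is a polynomial $P_J$ of degree
at most $n$ with $\sup_J|v-P_J|\leq A|J|^\rho$. Then $v\in C^r(I)$ and
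$\|v\|_{C^r}\leq C_{n,r,\rho}A$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta\geq0$ supported in $[-1,1]$ whose integer translates sum
to $1$. For $0\leq i\leq2^k$, let $\zeta_{k,i}(x)=\zeta(2^kx-i)$ and
$J_{k,i}=I\cap2^{-k}[i-1,i+1)$. The smooth functions
$w_k=\sum_i\zeta_{k,i}P_{J_{k,i}}$ converge uniformly to $v$, and
\[
w_{k+1}-w_k=\sum_{i,j}\zeta_{k,i}\,\zeta_{k+1,j}\,
(P_{J_{k+1,j}}-P_{J_{k,i}}).
\]
A non-zero term vanishes outside $J_{k,i}\cap J_{k+1,j}$. This interval has
length at least $2^{-k-1}$, and the polynomial in brackets is
$O(A2^{-k\rho})$ on it. So its $l$-th derivative is $O(A2^{k(l-\rho)})$ there.
Each point lies in at most four such intervals, whence
$\|D^l(w_{k+1}-w_k)\|_{\sup}=O(A2^{k(l-\rho)})$ for every $l$. Interpolating
between $l=\lfloor r\rfloor$ and $l=\lfloor r\rfloor+1$ gives
$\|w_{k+1}-w_k\|_{C^r}=O(A2^{k(r-\rho)})$. This is summable, and
$\|w_0\|_{C^r}=O(A)$.
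\end{proof}

\subsection{Regularity of solutions}

\begin{proposition}\label{prop:solve}
Let $0<r<s$ and $\varphi\in\cB^s\cap\cD^s$. Then $\varphi=v\circ T-v$ for some
$v\in C^r(I)$. The bound for $\|v\|_{C^r}$ depends on $\varphi$ only through a
bound for $\|\varphi\|_{\cB^s}$ and the constants in
$\|S(k)\varphi\|_k\preceq e^{-sk}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a solution that is flat at the origin.}
By Corollary~\ref{cor:approx}, $\|S(k)\varphi\|_{\sup}\preceq e^{-sk}$. Define
$v_k:I\to\C$ by
\[
v_k(T^ix)=\varphi^{(i)}(x)\quad\text{for }x\in I^{(k)}_\alpha,\
0\leq i<Q_\alpha(k).
\]
At any point, $v_{k+1}-v_k$ is the sum of $\varphi$ along the past orbit, from
the last visit to $I^{(k+1)}$ until the last visit to $I^{(k)}$. It is
therefore a sum of at most $\|Z(k+1)\|\preceq1$ values of $S(k)\varphi$. Hence
$v_k$ converges uniformly to a function $v$, and
$\|v-v_k\|_{\sup}\preceq e^{-sk}$. The function $\varphi-(v_k\circ T-v_k)$
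vanishes outside the top $k$-floors, and on them it takes values of
$S(k)\varphi$. In the limit, $\varphi=v\circ T-v$ everywhere. As $v_k=0$ on
$I^{(k)}$,
\begin{equation}\label{eq:flat}
\sup_{I^{(k)}}|v|\preceq e^{-sk}.
\end{equation}

\textbf{Step 2: regularity.}
Fix $r<\rho<s$. We verify the hypothesis of Lemma~\ref{lem:camp} with
$n=\lceil s\rceil$. Since $v$ is bounded, we may take $P_J=0$ when
$|J|>\delta_2$. Otherwise $\delta_{k+1}<|J|\leq\delta_k$ for some $k\geq2$.
Take $J'$ and $N$ from Lemma~\ref{lem:move}. Then
$J'\subset[0,2e^{-k})\subset I^{(k-2)}$, so \eqref{eq:flat} and \eqref{eq:D}
give
\[
\sup_{J'}|v|\leq C\delta_{k+1}^{\,\rho}\leq C|J|^\rho.
\]
According to the case in Lemma~\ref{lem:move}, on $J$ we have
\[
v=v\circ T^N-\varphi^{(N)}\qquad\text{or}\qquad
v=v\circ T^{-N}+\varphi^{(N)}\circ T^{-N},
\]
where $T^{\pm N}:J\to J'$ is a translation. The first term is at most
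$C|J|^\rho$ in modulus. By Lemma~\ref{lem:tower}, the second is uniformly
within $C|J|^\rho$ of a polynomial of degree at most $n$. All constants depend
on $\varphi$ only as stated, and Lemma~\ref{lem:camp} completes the proof.
\end{proof}

\begin{theorem}\label{thm:IET}
Let $s>0$ and $\varphi\in\cB^s$, and consider the condition
\begin{equation}\label{eq:vanish}
\mathfrak f_\bt(\varphi)=0\quad\text{for all }\bt\in\TF
\text{ with }\ord(\bt)<s.
\end{equation}
{\rm(a)} If \eqref{eq:vanish} holds and $0<r<s$, then $\varphi=v\circ T-v$ for
some $v\in C^r(I)$ with $\|v\|_{C^r}\leq C_{r,s}\|\varphi\|_{\cB^s}$.

\noindent{\rm(b)} If $\varphi=v\circ T-v$ almost everywhere for some
$v\in C^s(I)$, then \eqref{eq:vanish} holds.
\end{theorem}

\begin{proof}
(a) We may assume that $\|\varphi\|_{\cB^s}\leq1$. By Theorem~\ref{thm:decomp}
and Lemma~\ref{lem:basis}(b), $\varphi=P\circ T-P+\mathfrak r_s(\varphi)$ for
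a polynomial $P$ of bounded degree with bounded coefficients.
Proposition~\ref{prop:solve} applies to $\mathfrak r_s(\varphi)$, with
constants independent of $\varphi$.

(b) By Taylor's formula at $0$, there is a polynomial $P$ with
$v(x)-P(x)=O(x^s)$. Hence $\varphi-(P\circ T-P)\in\cD^s$. Now
\eqref{eq:vanish} follows from Lemma~\ref{lem:basis}(b) and the uniqueness in
Theorem~\ref{thm:decomp}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:last}

\subsection{The global invariant distributions}\label{sec:F}
To each class $c=[(\sigma,k,l)]$ corresponds an endpoint $x_c$ of an exchanged
interval $I_{\alpha(c)}$: orbits starting in $I_{\alpha(c)}$ near $x_c$ pass
through the sectors of $c$. Following \cite{FK1}, let $\widehat\xi_c$ vanish
outside $I_{\alpha(c)}$, and on $I_{\alpha(c)}$ put, in the standard
coordinate,
\[
\widehat\xi_c(x)=\frac{|x-x_c|^{\ord(c)}}{m_\sigma^2\,k!}\cdot
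\begin{cases}1&\text{if }\ord(c)\notin\Z,\\
-\log|x-x_c|&\text{if }\ord(c)\in\Z.\end{cases}
\]
Thus $\widehat\xi_c\in\cB^{\ord(c)}$. We need the following local results.
They involve no Diophantine condition, and they are the same ones that are
used in \cite{FK2}.

\begin{theorem}[Fr\k{a}czek--Kim \cite{FK1}]\label{thm:local}
Let $r\geq-\frac{m-2}{m}$.
\begin{itemize}
\item[(L1)] The map
$f\mapsto\varphi_f-\sum_{\ord(c)<r}\mathfrak C_c(f)\widehat\xi_c$ is bounded
from $C^{k_r}(M)$ to $\cB^r$.
\item[(L2)] Let $r>0$, $r\notin\Z$, and let $f\in C^{k_r}(M)$ satisfy
{\rm(i)} and {\rm(ii)}. If $\varphi_f=v\circ T-v$ with $v\in C^r(I)$, then
$Xu=f$ has a solution $u\in C^r(M'_e)$ with
$\|u\|_{C^r}\leq C_r(\|v\|_{C^r}+\|f\|_{C^{k_r}})$.
\item[(L3)] Let $r>0$ and $f\in C^{k_r}(M)$. If $Xu=f$ has a solution in
$C^r(M'_e)$, then {\rm(i)} and {\rm(ii)} hold.
\end{itemize}
\end{theorem}

These are contained in Theorems~5.6, 1.2 and~1.3 of \cite{FK1}, respectively.
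For observables satisfying (ii), statement (L1) is Theorem~1.1 there.

\begin{definition}\label{def:F}
Put $\xi_c=\mathfrak r_{\ord(c)}(\widehat\xi_c)\in
\cB^{\ord(c)}\cap\cD^{\ord(c)}$. For $r\geq-\frac{m-2}{m}$,
$f\in C^{k_r}(M)$ and $\ord(\bt)<r$, set
\begin{gather*}
\mathfrak s_r(f)=\varphi_f-\sum_{\ord(c)<r}\mathfrak C_c(f)\xi_c,\\
\mathfrak F_\bt(f)=\mathfrak f_\bt(\mathfrak s_r(f)),\qquad
\mathfrak R_r(f)=\mathfrak r_r(\mathfrak s_r(f)).
\end{gather*}
\end{definition}

Since $\xi_c-\widehat\xi_c$ is a piecewise polynomial, (L1) shows that
$\mathfrak s_r:C^{k_r}(M)\to\cB^r$ is bounded. Hence $\mathfrak F_\bt$ is well
defined and bounded. Increasing $r$ changes $\mathfrak s_r(f)$ by an element
of $\cD^r$, so by uniqueness $\mathfrak F_\bt(f)$ does not depend on $r$.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Every positive element of $\frac1m\Z$ is of the form $\ord(\sigma,k)$, so
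$mr\notin\Z$. In particular $r\notin\Z$. We can choose $s>r$ so close to $r$
that $k_s=k_r$ and $[r,s)$ contains none of the numbers $\ord(\sigma,k)$ and
$\ord(\bt)$, $\bt\in\TF$. By (ii), $\varphi_f=\mathfrak s_s(f)$, so
$\|\varphi_f\|_{\cB^s}\leq C\|f\|_{C^{k_r}}$. By (iii), $\varphi_f$ satisfies
\eqref{eq:vanish}. Theorem~\ref{thm:IET}(a) gives a solution of
$v\circ T-v=\varphi_f$ with $\|v\|_{C^r}\leq C'\|f\|_{C^{k_r}}$, and (L2)
gives $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Conditions (i) and (ii) hold by (L3). Thus
$\varphi_f=\mathfrak s_r(f)\in\cB^r$, and
$\mathfrak F_\bt(f)=\mathfrak f_\bt(\varphi_f)$ when $\ord(\bt)<r$. The
restriction of the solution to $I$ is a $C^r$ solution of
$v\circ T-v=\varphi_f$. So (iii) follows from Theorem~\ref{thm:IET}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spect}]
Formula \eqref{eq:spect} and the upper bounds for $\|\cdot\|_k$ hold by
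construction. The upper bounds for the supremum norm follow from
\eqref{eq:markov} and Corollary~\ref{cor:approx}. Lower bounds are needed only
for the smaller norm $\|\cdot\|_k$, and the one for $h_\bt$ is
\eqref{eq:lower}.

Let $\ord(c)=s=n-a$ with $n=\lceil s\rceil$. For some $\kappa\neq0$, the
function $D^{n+1}\xi_c=D^{n+1}\widehat\xi_c$ equals $\kappa|x-x_c|^{-1-a}$ on
$I_{\alpha(c)}$ and vanishes elsewhere. One $k$-floor in $I_{\alpha(c)}$ has
the endpoint $x_c$; let $J$ be the base of its tower. There is no cancellation
in the Birkhoff sum, so $\kappa^{-1}D^{n+1}S(k)\xi_c\geq|J|^{-1-a}$ inside
$J$. Put $\eta=|J|/(n+2)$. Inside the initial subinterval of $J$ of length
$\eta$, the $(n+1)$-st finite difference of $S(k)\xi_c$ with step $\eta$ has
modulus at least $|\kappa|\eta^{n+1}|J|^{-1-a}$. Integration gives
\[
2^{n+1}\int_J|S(k)\xi_c|\geq|\kappa|\eta^{n+2}|J|^{-1-a}
\geq|\kappa|(n+2)^{-n-2}\delta_k^{s+1}.
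\]
By \eqref{eq:D}, $e^{-sk}\preceq\|S(k)\xi_c\|_k$.
\end{proof}

We close with two remarks that match our conventions with those of \cite{FK2}.
The proofs above do not depend on them.

\begin{remark}\label{rem:time}
The choice of acceleration is immaterial. Let $j_k\leq j\leq j_{k+1}$. Then
$|I^{[j]}|$ is comparable to $e^{-k}$, and $|I^{[j]}_\alpha|\geq\delta_{k+1}$.
Passing from step $j_k$ to step $j$, or from $j$ to $j_{k+1}$, multiplies mean
norms by at most $2e$ and supremum norms by at most $\|Z(k+1)\|\preceq1$. So
all our estimates, including \eqref{eq:dual}, hold at the intermediate steps.
Along an acceleration whose $i$-th interval has length $e^{-\lambda_1i+o(i)}$,
the exponents in Theorem~\ref{thm:spect} are multiplied by $\lambda_1$. This
is the normalization of \cite{FK2}.
\end{remark}

\begin{remark}\label{rem:same}
The functionals of \cite{FK2} depend on auxiliary choices, just as ours depend
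on the family \eqref{eq:ht}. We check that they arise from one such family.
Let $(b_\nu)$ be the basis chosen in \cite[\S3.1]{FK2}, and let
$\mathcal M^{(k)}$ replace a function by its means on the intervals
$I^{(k)}_\alpha$. The correction operators of \cite[\S4]{FK2} are built from
the limits
\[
L_{(l,\nu)}(\varphi)=\lim_{k\to\infty}
b^*_\nu\big(Q(k)^{-1}\mathcal M^{(k)}S(k)D^l\varphi\big),
\]
taken along the acceleration used there. The recursive definitions in
\cite[\S\S5.1--5.2]{FK2} are arranged so that $D^lh_{(l,\nu)}=b_\nu$, so that
$h_\bt$ is annihilated by the limits of order less than $\ord(\bt)$, and so
that $\varphi-\sum_{\ord(\bt)<s}\mathfrak f_\bt(\varphi)h_\bt$ is annihilated
by those of order less than $s$.

We claim that any $\varphi\in\cB^s$ annihilated by all $L_\bt$ with
$\ord(\bt)<s$ lies in $\cD^s$. By Corollary~\ref{cor:approx}, \eqref{eq:dual}
and Remark~\ref{rem:time}, these $L_\bt$ annihilate $\mathfrak r_s(\varphi)$.
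So they annihilate $h=\varphi-\mathfrak r_s(\varphi)$. If $h\neq0$ and $\bt$
has maximal degree among the indices occurring in $h$, then $L_\bt(h)$ is the
non-zero coefficient of $h_\bt$. Hence $h=0$, as claimed.

Consequently the functions $h_\bt$ of \cite{FK2} satisfy \eqref{eq:ht} (in
degree zero this is just \eqref{eq:D}), and the remainders there lie in
$\cD^s$. By the uniqueness in Theorem~\ref{thm:decomp}, for this family our
$\mathfrak f_\bt$ agree with those of \cite{FK2}. Then so do $\xi_c$ and
$\mathfrak F_\bt$, which are defined by the same formulas.
\end{remark}

\end{document}
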